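\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{open}[thm]{Open Problem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\bd}[1]{\mathbf{#1}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\En}{\mathcal{E}_n}
\newcommand{\Vn}{\mathcal{V}_n}
\newcommand{\Rn}{\mathcal{R}_n}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Nbar}{\overline{\NN}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\EE}{E}
\DeclareMathOperator{\code}{code}

\begin{document}

\title{On Recognizing Vertex and Vertex-Edge Random Graphs}
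\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study which vertex-edge random graphs ($W$-random graphs) on $n$ vertices are vertex random graphs, that is, can be generated by a $\{0,1\}$-valued kernel. We show that almost all of them are, but that for every sufficiently large fixed $n$ the vertex random graphs do not form a Borel set. For rational distributions, recognizing vertex-edge random graphs is $\Pi^0_1$-complete, and recognizing vertex random graphs is $\Sigma^1_1$-complete. The negative results follow from a universality theorem: every nonempty closed set of graph limits is the set of possible values of a distinguished part of the kernels representing a single distribution on $n$-vertex graphs.
\end{abstract}

\maketitle

\section{Introduction}

Many random graphs are built by giving the vertices independent, identically distributed labels $X_1,\dots,X_n$ and then joining $i$ to $j$ with probability $\phi(X_i,X_j)$. Beer, Fill, Janson, and Scheinerman~\cite{BFJS} call the result a \emph{vertex-edge random graph} (VERG). If $\phi$ is binary, so that the labels decide every edge, they call it a \emph{vertex random graph} (VRG).

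Which VERGs are VRGs? It is shown in~\cite{BFJS} that all are when $n\le3$, and that for every $n$ the VRGs are dense among the VERGs. On the other hand, a nontrivial Erd\H{o}s--R\'enyi graph with $n\ge4$ is not a VRG, and neither is a VERG with a non-binary kernel of rank $r$ when $n\ge4(r+1)$. These obstructions are spectral, and one might hope to extend them to a general criterion.

We give an answer in two parts. In the natural coordinates, every interior point of the set of VERGs is a VRG, and the boundary has measure zero (Section~\ref{sect:exact}). On the boundary, once $n$ exceeds an absolute constant, the distinction is as complicated as the definitions permit (Section~\ref{sect:main}). In particular, the VRGs form a non-Borel subset of a finite-dimensional simplex. So they cannot be characterized by any countable combination of equations, inequalities, and limits of continuous functions of the distribution. It is also undecidable whether a given rational distribution is a VERG at all.

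The closest earlier work concerns graph limits. Hatami and Norine proved that the validity of linear inequalities between subgraph densities is undecidable~\cite{HN}, and that sections of the boundary of a region of feasible densities can have nowhere differentiable parts~\cite{HN2}. Their undecidability theorem concerns inequalities over the whole region, whereas ours concerns membership of one completely specified point. For undecidability in sparse graphs and in hypergraph Tur\'an theory, see~\cite{Csoka,LiLiu}. Cooper, Kr\'al', and Martins~\cite{CKM} embedded an arbitrary single kernel in one that is determined by finitely many densities; see also~\cite{KLNS}. Grzesik, Kr\'al', and Lov\'asz~\cite{GKL} forced infinite-dimensional families of kernels by a polynomial equation in densities. By shrinking such a family step by step, they obtained density constraints with no finitely forcible solution. In our Theorem~\ref{thm:universal}, an arbitrary compact family is prescribed in advance, and yet \emph{all} densities on $n$ vertices are constant on it.

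This constancy is the main difficulty. An injective continuous image of a Borel set is Borel, so we need a distribution that imposes a complicated condition on its kernels without revealing how the condition is met. We arrange this in Section~\ref{sect:hide} by placing a zero-knowledge proof inside the kernel. The proof system is a version of the randomizing tableaux of Dwork, Feige, Kilian, Naor, and Safra~\cite{DFKNS}, which build on~\cite{Barrington,Kilian}. Such tableaux have been applied to quantum correlations~\cite{MS}, for which a fixed-size membership problem is also known to be undecidable~\cite{FMS}. Our way of forcing structure by densities follows~\cite{GKV,LSz}. Section~\ref{sect:open} lists some questions that remain.

\section{Random graphs and kernels}
\label{sect:rg}

Write $\NN=\{1,2,\dots\}$ and $[n]=\{1,\dots,n\}$, and let $\GG_n$ be the set of simple graphs on $[n]$. We identify a random graph with its distribution, a vector in $\RR^{\GG_n}$. For the standard facts about kernels used below, see~\cite{Janson,Lovasz}.

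\subsection{Vertex and vertex-edge random graphs}

\begin{dfn}[Kernel]
A \emph{kernel} on a probability space $(\XX,\mu)$ is a symmetric measurable function $\phi:\XX^2\to[0,1]$. It is \emph{binary} if $\phi\in\{0,1\}$ almost everywhere, and of \emph{finite type} if it is constant on the products of the classes of a finite partition. A \emph{pull-back} of $\phi$ is a kernel $\phi^\xi(x,y):=\phi(\xi(x),\xi(y))$ with $\xi$ measure preserving.
\end{dfn}

\begin{dfn}[VERG and VRG]
Draw $X_1,\dots,X_n$ independently from $\mu$ and, given these, include the edges $ij$ independently with probabilities $\phi(X_i,X_j)$. The resulting distribution is $\bd G(n,\phi)$, and $\phi$ \emph{represents} it. We write $\En$ for the set of all $\bd G(n,\phi)$ (the VERGs) and $\Vn$ for the set of those having a binary representation (the VRGs).
\end{dfn}

The density of a simple graph $H$ in $\phi$ is
$$
t(H,\phi):=\EE\prod_{ij\in E(H)}\phi(X_i,X_j).
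$$
If $H$ has at most $n$ vertices, this is a linear function of $\bd G(n,\phi)$. Let $\bd t(\phi)\in\RR^d$ list the densities of the connected graphs with $2,\dots,n$ vertices, one from each isomorphism class. The vectors $\bd t(\phi)$ and $\bd G(n,\phi)$ determine each other. Erd\H{o}s, Lov\'asz, and Spencer~\cite{ELS} proved that the set $\Rn$ of all vectors $\bd t(\phi)$ has nonempty interior in $\RR^d$.

Let $\WW$ be the set of kernels on $[0,1]$, identified when equal almost everywhere. It is complete in the cut norm $\|U\|_\square:=\sup_{S,T}|\int_{S\times T}U|$, and densities are continuous on it. Minimizing over rearrangements gives the cut distance, and identifying kernels at cut distance zero gives the compact space of \emph{graph limits}.

\subsection{Marked kernels}

\begin{dfn}[Marked kernel; statistic]
A \emph{marked kernel} $\bd X$ is a kernel $U$ on a space $(\XX,\mu)$ together with measurable sets $T_1,T_2,\ldots\subseteq\XX$, its \emph{marks}. Its \emph{$r$-sample} is the random graph generated from $X_1,\dots,X_r$, together with all the bits $\bd1(X_a\in T_i)$. A \emph{statistic} is a map
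$$
b(\bd X)=\EE h(\text{$r$-sample of }\bd X),
$$
where $h:\GG_r\times\{0,1\}^{[r]\times\NN}\to\RR^D$ is continuous.
\end{dfn}

\begin{example}[Elementary marked kernels]
Give each point a uniformly random type in $[q]$. Join types $j$ and $j'$ with probability $u_{jj'}=u_{j'j}$. Put a point of type $j$ into $T_1,\dots,T_q$ independently, with probabilities $\tau_{j1},\dots,\tau_{jq}$, and leave the other marks empty. This is the \emph{elementary} marked kernel $\bd X_a$ of \emph{level} $q$, whose parameter $a=(u,\tau)$ ranges over a cube. We call it \emph{rational} if $a$ is. For every statistic $b$, the map $a\mapsto b(\bd X_a)$ is polynomial.
\end{example}

We write $\bd B\oplus_m\bd Y$ for the disjoint union of two marked kernels with masses $1-1/m$ and $1/m$, with no edges between them. Its $i$th mark is the union of the two $i$th marks.

\subsection{Complexity}

A subset of $\RR^k$ is \emph{analytic} if it is the projection of a closed subset of $\RR^k\times\NN^\NN$. There are analytic subsets of $[0,1]$ that are not Borel~\cite{Kechris}. A decision problem is $\Pi^0_1$ if its negative instances can be enumerated by a machine. It is $\Sigma^1_1$ if it asks for the existence of an integer sequence with an arithmetical property~\cite{Rogers}.

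A subset of $[0,1]^I$, with $I$ countable and effectively numbered, is \emph{effectively closed} if a machine can enumerate rational open boxes whose union is its complement. By compactness, computable images (in particular, projections) of such sets are effectively closed. Every closed set is a section of an effectively closed subset of $[0,1]\times[0,1]^I$. Indeed, number the boxes $O_1,O_2,\dots$, and take all $(\tau,z)$ such that $\tau$ is in the middle-thirds Cantor set and $z\notin O_j$ whenever the $j$th ternary digit of $\tau$ is $2$.

\begin{prop}
\label{prop:upper}
The set $\En$ is compact and $\Vn$ is analytic. For rational vectors, membership in $\En$ is $\Pi^0_1$ and membership in $\Vn$ is $\Sigma^1_1$.
\end{prop}

\begin{proof}
Every kernel can be replaced by one in $\WW$, binary if the original is~\cite{Janson}. Thus $\En$ is a continuous image of the space of graph limits. The weak regularity and counting lemmas provide computable finite $\varepsilon$-nets in $\En$, so the distance to $\En$ is computable. Finally, $P\in\Vn$ if and only if there are binary dyadic step kernels $\psi_j$ with $\|\psi_j-\psi_{j+1}\|_1\le2^{-j}$ and $\bd G(n,\psi_j)\to P$.
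\end{proof}

\section{From approximation to equality}
\label{sect:exact}

Here we turn the approximation theorem of~\cite{BFJS} into two exact statements. The first is the positive half of our answer. The second, Proposition~\ref{prop:compensate}, is needed for the negative half.

\begin{thm}
\label{thm:interior}
Let $n\ge2$. Every VERG whose density vector is interior to $\Rn$ has both a binary representation of finite type and a non-binary representation. The boundary of $\Rn$ has Lebesgue measure zero.
\end{thm}

In particular, Open Problem~5.1 of~\cite{BFJS}, which asks for a VRG with a non-binary representation, has a positive answer for every $n\ge4$. As noted there, this also settles their Open Problem~5.4.

We recall the construction in~\cite[Theorem~3.3]{BFJS}. Given a kernel $U$ and $M\in\NN$, attach to each point $x$ a uniform $j\in[M]$ and a uniform $f\in[0,1]^M$. For $j<j'$, join $(x,j,f)$ to $(x',j',f')$ when $f(j')\le U(x,x')$; for $j=j'$ put no edge. This defines a binary kernel $U^{(M)}$. Keeping the marks, we obtain $\bd X^{(M)}$ from $\bd X$. The two $r$-samples have the same law conditionally on the $j$'s being distinct, so their total variation distance is at most $r^2/M$. If $U$ has finite type then so does $U^{(M)}$, and its sample law is continuous in the values of $U$ and the probabilities of the types.

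We shall also use Brouwer's theorem, applied to $v\mapsto v_0+v-g(v)$, in the following form.

\begin{lemma}
\label{lem:brouwer}
Let $g$ map the closed ball of radius $\eta$ about $v_0\in\RR^e$ continuously into $\RR^e$, with $|g(v)-v|\le\eta$. Then $g$ takes the value $v_0$.\qed
\end{lemma}

\begin{lemma}
\label{lem:variety}
For every statistic $b$ there are an irreducible algebraic variety $Y\subseteq\CC^D$ containing all values of $b$, and a level $q$, with the following property. For a dense set of rational parameters $a_0$ in the open cube of level $q$, the point $b(\bd X_{a_0})$ is a smooth point of $Y$ and the derivative of $a\mapsto b(\bd X_a)$ at $a_0$ has rank $\dim Y$.
\end{lemma}

\begin{proof}
Let $Y_q$ be the Zariski closure of the set of values at level $q$. It is irreducible, being the closure of a polynomial image of an affine space. Duplicating types gives $Y_q\subseteq Y_{2q}$. By dimension, the chain $Y_1\subseteq Y_2\subseteq Y_4\subseteq\cdots$ is eventually equal to some $Y$.

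Given any $\bd X$, use the adjacency matrix and the first $q$ marks of its $q$-sample as a parameter $a$ of level $q$. Since $h$ is uniformly continuous, $b(\bd X_a)$ differs by $o(1)$ from the average of $h$ over the $r$-tuples of distinct sampled vertices. That average has mean $b(\bd X)$ and variance $O(1/q)$. Hence $b(\bd X)\in Y$.

Now fix $q$ with $Y_q=Y$. By generic smoothness, the two required properties hold on a nonempty Zariski-open set of parameters.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:interior}]
For the tensor product of kernels we have $\bd t(\phi\otimes\psi)=\bd t(\phi)\bd t(\psi)$, with coordinatewise multiplication. Apply Lemma~\ref{lem:variety} to $b=\bd t$, and write $\psi_a$ for the kernel of $\bd X_a$. Since $\Rn$ has interior points, $Y=\CC^d$. So $a\mapsto\bd t(\psi_a)$ is a submersion at interior parameters $a_0$ for which $u:=\bd t(\psi_{a_0})$ is as close as we wish to $(1,\dots,1)$. Each such $u$ is interior to $\Rn$.

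Let $x$ be interior to $\Rn$. Choose $a_0$ so that $x/u\in\Rn$, say $x/u=\bd t(\phi)$. The kernel $\phi\otimes\psi_{a_0}$ is non-binary and has density vector $x$. The coordinates of $x/u$ are positive, so $a\mapsto\bd t(\phi\otimes\psi_a)$ is a submersion at $a_0$. It therefore has a continuous right inverse $a(v)$ on a closed ball about $x$. If $\phi'$ is of finite type with $\bd t(\phi')$ close enough to $\bd t(\phi)$, and $M$ is large, then Lemma~\ref{lem:brouwer} applies to
$$
g(v):=\bd t\bigl((\phi'\otimes\psi_{a(v)})^{(M)}\bigr).
$$
This gives the binary representation.

Finally, let $L$ be the coordinatewise logarithm of $\Rn\cap(0,\infty)^d$. It is closed under addition, so $L+\operatorname{int}L\subseteq\operatorname{int}L$. Thus no difference of two boundary points of $L$ lies in $\operatorname{int}L$. But $\operatorname{int}L$ has points arbitrarily near $0$, and by Steinhaus's theorem the difference set of a set of positive measure contains a neighborhood of $0$. Hence the boundary is null.
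\end{proof}

\begin{prop}
\label{prop:compensate}
For every statistic $b$ there are a rational elementary marked kernel $\bd X_0$ and an integer $m\ge3$ with the following property. For every marked kernel $\bd Y$ there is a binary marked kernel $\bd B$, whose marks $T_i$ are empty for $i>m$, such that
$$
b(\bd B\oplus_m\bd Y)=b(\bd X_0).
$$
\end{prop}

\begin{proof}
Take $Y$, $q$, and $a_0$ from Lemma~\ref{lem:variety}. Put $\bd X_0:=\bd X_{a_0}$, $\beta:=b(\bd X_0)$, and $e:=\dim Y$. If $e=0$ then $b$ is constant, so assume $e\ge1$. Choose a projection $\pi$ onto $e$ coordinates such that $a\mapsto\pi b(\bd X_a)$ is a submersion at $a_0$. Then $\pi$ is injective on the tangent space of $Y$ at the smooth point $\beta$, and hence on $Y\cap O$ for some open $O\ni\beta$.

On a small closed ball about $\pi\beta$ in $\RR^e$ there is a continuous map $a(v)$ with $\pi b(\bd X_{a(v)})=v$ and $b(\bd X_{a(v)})\in O$. The function
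$$
g(v):=b\bigl(\bd X_{a(v)}^{(M)}\oplus_m\bd Y\bigr)
$$
is continuous and differs from $b(\bd X_{a(v)})$ by $O(r^2/M+r/m)$, uniformly in $v$ and $\bd Y$. Fix $M$ and $m\ge\max(q,3)$ large. Then, for every $\bd Y$, the map $g$ takes values in $Y\cap O$ and Lemma~\ref{lem:brouwer} gives $v$ with $\pi g(v)=\pi\beta$. It follows that $g(v)=\beta$.
\end{proof}

\section{The vertex random graphs do not form a Borel set}
\label{sect:main}

Theorem~\ref{thm:interior} leaves only a compact null set of VERGs unaccounted for. Our main results show that the classification cannot be completed.

\begin{thm}
\label{thm:main}
There is an absolute constant $n_0$ such that for each fixed $n\ge n_0$ the following hold.
\begin{itemize}
\item[(a)] The set $\Vn$ is not Borel.
\item[(b)] Deciding whether a rational distribution on $\GG_n$ is a VERG is $\Pi^0_1$-complete.
\item[(c)] Deciding whether it is a VRG is $\Sigma^1_1$-complete, even if it is promised to be a VERG.
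\end{itemize}
\end{thm}

Part (a) follows from the next result, on taking $k=1$, $C=[0,1]$, and $A$ non-Borel. By Proposition~\ref{prop:upper}, the hypotheses on $A$ and $C$ are also necessary.

\begin{thm}
\label{thm:pairs}
For every $k\ge1$ there is $n_0(k)$ with the following property. Let $n\ge n_0(k)$ and $A\subseteq C\subseteq[0,1]^k$, with $A$ analytic and $C$ closed. Then there is an injective polynomial map $s\mapsto P_s$ from $[0,1]^k$ to $\RR^{\GG_n}$ such that
$$
P_s\in\En\iff s\in C,\qquad\qquad P_s\in\Vn\iff s\in A.
$$
\end{thm}

Both theorems come from a description of the kernels representing $P_s$. Number the dyadic intervals so that $D_1=[0,1)$ and $D_{2i},D_{2i+1}$ are the halves of $D_i$. For $U\in\WW$ put
$$
\code(U):=\Bigl(\bigl(\textstyle\int_{D_i\times D_j}U\bigr)_{i,j\in\NN},\ t(C_4,U)\Bigr).
$$
This is continuous in the cut norm. For $\KK\subseteq[0,1]^k\times\WW$, let $\KK^*:=\{(s,\code(U)):(s,U)\in\KK\}$.

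\begin{thm}[Universality]
\label{thm:universal}
For every $k\ge1$ there is $n_0(k)$ with the following property. Let $n\ge n_0(k)$, and let $\KK\subseteq[0,1]^k\times\WW$ be compact. There are $\varepsilon>0$, an injective polynomial map $s\mapsto P_s$ from $[0,1]^k$ to $\RR^{\GG_n}$, and a rule that distinguishes a set of measure $\varepsilon$ in every representation of any $P_s$, such that the following hold. Call the restriction of the kernel to this set, with normalized measure, its \emph{core}.
\begin{itemize}
\item[(a)] The core of every representation of $P_s$ is a pull-back of some $U$ with $(s,U)\in\KK$.
\item[(b)] If $(s,U)\in\KK$, then $P_s$ has a representation with core $U$, and this representation is binary if $U$ is.
\item[(c)] If $\KK^*$ is effectively closed, the polynomial map has rational coefficients.
\end{itemize}
\end{thm}

The rule is given in Section~\ref{sect:hide}, where the theorem is proved. It refers only to degrees into previously identified sets, so it commutes with pull-backs. We first derive the consequences.

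\begin{proof}[Proof of Theorem~\ref{thm:pairs}]
Let $\Nbar=\NN\cup\{\infty\}$ be the one-point compactification. Writing $x_h$ for the binary digits of $x$, put
$$
U_m(x,y):=\sum_{h\le m}x_hy_h\bmod2\quad(m\in\NN),\qquad U_\infty:\equiv\tfrac12.
$$
Orthogonality of the Walsh functions gives $\|U_m-U_\infty\|_\square\le2^{-m/2}$. For $\bd m\in\Nbar^\NN$, let $U_{\bd m}$ have a scaled copy of $U_{m_j}$ on $[2^{-j},2^{1-j})^2$ for each $j$, and vanish elsewhere. Then $\bd m\mapsto U_{\bd m}$ is continuous, and $U_{\bd m}$ is binary exactly when $\bd m\in\NN^\NN$.

For a closed set $B\subseteq[0,1]^k\times\Nbar^\NN$ with sections $B_s$, apply Theorem~\ref{thm:universal} to $\KK:=\{(s,U_{\bd m}):(s,\bd m)\in B\}$. A binary kernel has a binary core, so
\begin{equation}
\label{sections}
P_s\in\En\iff B_s\ne\emptyset,\qquad P_s\in\Vn\iff B_s\cap\NN^\NN\ne\emptyset.
\end{equation}
Write $A$ as the projection of a closed set $B_0\subseteq[0,1]^k\times\NN^\NN$. Let $B$ be the union of $C\times\{(\infty,\infty,\dots)\}$ and the closure of $B_0$ in $[0,1]^k\times\Nbar^\NN$. Then $B$ projects onto $C$ and meets $[0,1]^k\times\NN^\NN$ in exactly $B_0$.
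\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $n_0:=n_0(1)$. Only the hardness in (b) and (c) remains. Identify $\Nbar$ with $\{0\}\cup\{1/m:m\in\NN\}$. The map $\bd m\mapsto\code(U_{\bd m})$ is computable, so if $B$ is effectively closed then the polynomial in~\eqref{sections} has rational coefficients. In that case $e\mapsto P_{2^{-e}}$ is a computable sequence of rational vectors. Let $I_e:=(\frac34 2^{-e},\frac54 2^{-e})$; these intervals are disjoint.

For (b), obtain $B$ from $[0,1]\times\Nbar^\NN$ by deleting $I_e\times\Nbar^\NN$ whenever the $e$th Turing machine halts. Then $P_{2^{-e}}$ is a VERG exactly when that machine does not halt. (Should a vector fail to be a distribution, replace it by a fixed distribution outside $\En$.)

For (c), use Kleene's theorem~\cite[Chapter~16]{Rogers}: there is a uniformly computable sequence of nonempty trees $\Theta_e$ of finite sequences from $\NN$ such that the set of $e$ for which $\Theta_e$ has an infinite branch is $\Sigma^1_1$-complete. For every $e$ and every finite sequence $\sigma$ from $\NN$ not in $\Theta_e$, delete the open set $I_e\times\{\bd m:\bd m\text{ extends }\sigma\}$. Every section of the remaining set $B$ contains $(\infty,\infty,\dots)$. So every $P_{2^{-e}}$ is a VERG, and it is a VRG exactly when $\Theta_e$ has an infinite branch.
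\end{proof}

\begin{remark}
For each $n\ge n_0$, some VRG with rational probabilities has no binary representation that is computable as an element of $L^1([0,1]^2)$. Otherwise the problem in Theorem~\ref{thm:main}(c) would be arithmetical.
\end{remark}

\begin{cor}
\label{cor:limits}
Let $n\ge n_0$ and let $K$ be a nonempty closed set of graph limits. There is a VERG on $n$ vertices such that the cores of its representations, viewed as graph limits, form exactly the set $K$.
\end{cor}

\begin{proof}
It is enough to lift $K$ to a compact set $\widetilde K\subseteq\WW$ and apply Theorem~\ref{thm:universal} to $[0,1]\times\widetilde K$. Let $K_j$ be a finite $2^{-j}$-net in $K$, and start with representatives of $K_1$. For each kernel $U$ chosen at stage $j$ and each member of $K_{j+1}$ at cut distance less than $2^{1-j}$ from it, choose as a child of $U$ a representative within cut norm $2^{1-j}$. The limits along the infinite branches of this finitely branching forest form a compact set $\widetilde K$ whose image is $K$.
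\end{proof}

The representations of a VERG $P$ are the minimizers of $\|\bd G(n,\phi)-P\|_2^2$, which is a linear combination of densities of graphs on at most $2n$ vertices. So Corollary~\ref{cor:limits} also describes the solution sets of extremal problems of bounded order.

\section{Enforcing a condition without revealing its solution}
\label{sect:hide}

Put $c:=k+3$. The \emph{data} of $s\in[0,1]^k$ and a marked kernel $\bd X$ is the array $z(s,\bd X)\in[0,1]^{[c]\times\NN^2}$ given by
\begin{gather*}
z_1(i,j):=\mu(T_i\cap T_j),\qquad z_2(i,j):=\int_{T_i\times T_j}U,\\
z_3(i,j):=\int_{T_i^4}U(x_1,x_2)U(x_2,x_3)U(x_3,x_4)U(x_4,x_1),\\
z_{3+a}(i,j):=s_a\quad(a\in[k]).
\end{gather*}
The next proposition imposes an effectively closed condition on the data while disclosing only $s$ and one statistic. Proposition~\ref{prop:compensate} will then let us hold that statistic constant.

\begin{prop}
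\label{prop:engine}
For every $k\ge1$ there is $n_1(k)$ with the following property. Let $n\ge n_1(k)$, and let $Z\subseteq[0,1]^{[c]\times\NN^2}$ be effectively closed and contain every $z$ with $z_4(1,1)\ge\frac12$. There are $\alpha>0$ and vectors $P(s,\bd X)\in\RR^{\GG_n}$, defined for all $s$ and $\bd X$, such that:
\begin{itemize}
\item[(a)] $P(s,\bd X)$ is an injective polynomial function of $s$, of degree at most $n^2$. Its vector of coefficients is a statistic of $\bd X$, and is rational when $\bd X$ is rational elementary.
\item[(b)] Every representation $\phi$ of $P(s,\bd X)$ determines a marked kernel $\bd X(\phi)$, obtained by restricting $\phi$ to a set of measure $\alpha$ and marking it, with $z(s,\bd X(\phi))\in Z$.
\item[(c)] If $z(s,\bd X)\in Z$, then $P(s,\bd X)$ has a representation $\phi$ with $\bd X(\phi)=\bd X$, which is binary if $\bd X$ is.
\end{itemize}
\end{prop}

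\begin{proof}[Proof of Theorem~\ref{thm:universal}]
Write $\KK^*$ as the section at $\tau_0\in[0,1]$ of an effectively closed set $\KK^{**}$. If $\KK^*$ is itself effectively closed, take $\tau_0=0$. We apply Proposition~\ref{prop:engine} with the $k+2$ parameters $(\rho,\tau,s)$, so $n_0(k):=n_1(k+2)$. These parameters are read from an array $z$ at $(i,j)=(1,1)$. Let $Z$ consist of all $z$ such that, for every integer $m\ge3$ with $\frac1{m+1}<\rho<\frac1{m-1}$,
\begin{gather}
m\,z_1(m+i,m+j)=|D_i\cap D_j|\quad\text{for all }i,j\in\NN,\label{dyadic}\\
\Bigl(\tau,\ s,\ \bigl(m^2z_2(m+i,m+j)\bigr)_{i,j},\ m^4z_3(m+1,1)\Bigr)\in\KK^{**}.\label{incode}
\end{gather}
This set is effectively closed and contains all arrays with $\rho\ge\frac12$.

Let $b$ be the statistic of coefficients in Proposition~\ref{prop:engine}(a). Take $\bd X_0$ and $m$ from Proposition~\ref{prop:compensate}, and set
$$
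P_s:=P\bigl((1/m,\tau_0,s),\bd X_0\bigr).
$$
This is an injective polynomial map, and (c) holds. The distinguished set of a representation $\phi$ is the mark $J:=T_{m+1}$ of $\bd X(\phi)$.

For (b), let $\bd Y$ be $U$ with marks $T_{m+i}:=D_i$ and $T_1=\dots=T_m=\emptyset$. Let $\bd X:=\bd B\oplus_m\bd Y$ be as in Proposition~\ref{prop:compensate}. Then $P((1/m,\tau_0,s),\bd X)=P_s$, and the corresponding data lie in $Z$. Now apply Proposition~\ref{prop:engine}(c).

For (a), let $\phi$ represent $P_s$. The data of $\bd X(\phi)$ satisfy \eqref{dyadic} and~\eqref{incode}. By~\eqref{dyadic}, $J$ has measure $\varepsilon:=\alpha/m$ in the space of $\phi$, and up to null sets $T_{m+2i}$ and $T_{m+2i+1}$ split $T_{m+i}$ into equal halves. Hence, with $J$ normalized, there is a measure-preserving $\xi:J\to[0,1]$ with $\xi^{-1}(D_i)=T_{m+i}$ up to null sets. By~\eqref{incode} there is $(s,U)\in\KK$ such that $U^\xi$ is the conditional expectation of the core given $(\xi(x),\xi(y))$, and the core has the same $C_4$-density as $U$.

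These two facts force the core to equal $U^\xi$. This is known (see~\cite{CKM,KLNS}), and the argument is short. Let $S$ be the integral operator of the core and $\Pi$ the projection onto the functions of $\xi$, so that $\Pi S\Pi$ has kernel $U^\xi$. Take an orthonormal eigenbasis $(e_h)$ of $\Pi S\Pi$, with eigenvalues $\lambda_h$. Then
$$
\langle S^4e_h,e_h\rangle\ge\lambda_h^4,\quad\text{with equality only if }Se_h=\lambda_he_h.
$$
This is clear if $\lambda_h=0$. Otherwise $\langle Se_h,e_h\rangle=\lambda_h$, and it is Jensen's inequality. Both sides sum to $t(C_4,U)$, so $S=\Pi S\Pi$.
\end{proof}

The rest of this section proves Proposition~\ref{prop:engine}.

\subsection{A locally checkable proof}

Let $\Gamma$ be the alternating group $A_5$, fix $\gamma\in\Gamma\setminus\{\id\}$, and represent the bits $0,1$ by $\id,\gamma$.

\begin{dfn}[Periodic system]
A \emph{periodic system} has finitely many \emph{names} $f$, a variable $x(f,p)\in\Gamma$ for each name $f$ and each $p\in\NN^4$, and finitely many \emph{rules}. Each rule is one of the equations
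\begin{gather*}
x(f_1,p)=g,\qquad x(f_1,p)=x(f_2,p+\delta),\\
x(f_1,p)\,x(f_2,p)=x(f_3,p)\,x(f_4,p),
\end{gather*}
with $g\in\Gamma$ or $\delta\in\{0,1\}^4$ fixed, and is imposed for all $p$. The \emph{shape} of a rule is its equation with the names left unspecified.
\end{dfn}

There are only $60+16+1$ shapes, however many names and rules there are. Given an array $z$ and $p=(i,j,l,t)$, put $z_f(p):=z_f(i,j)$ for $f\in[c]$. We add four boundary flags $z_{c+a}(p):=\bd1(p_a=1)$, $a\in[4]$.

\begin{lemma}
\label{lem:system}
Let $n\ge2$ and let $Z\subseteq[0,1]^{[c]\times\NN^2}$ be effectively closed. There is a periodic system whose names include the \emph{public} names $1,\dots,c+4$, with the following properties. Say that a random solution \emph{displays} $z$ if, for each public $f$, the events $\{x(f,p)=\gamma\}$, $p\in\NN^4$, are pairwise independent with probabilities $z_f(p)$.
\begin{itemize}
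\item[(a)] If some random solution displays $z$, then $z\in Z$.
\item[(b)] Each $z\in Z$ is displayed by a random solution, with law $\nu_z$, such that for $r\le n$ every probability
$$
\nu_z\{x(f_a,p^a)=g_a\text{ for all }a\in[r]\}
$$
is a rational polynomial of degree at most $n$ in the numbers $z_f(p^a+\delta)$. The polynomial depends only on the $f_a$, the $g_a$, and which of the equations $p^a+\delta=p^{a'}+\delta'$ hold. Here $\delta,\delta'$ range over $\{0,1\}^4$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Step 1: from reals to bits.} Let $\xi_0,\dots,\xi_{n-1}$ be independent and uniform on $[0,1)$, and put
$$
\theta_l:=\sqrt2\,l^n+\sum_{h<n}\xi_hl^h\bmod1,\qquad l\in\NN.
$$
Any $n$ of the $\theta_l$ are independent and uniform. Indeed, a Vandermonde matrix is nonsingular, and nonsingular integer matrices preserve the uniform distribution on the torus (as in~\cite[Remark~4.7]{BFJS}). Moreover, there are rational $C,\kappa>0$, depending only on $n$, such that for \emph{every} value of $\xi$
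\begin{equation}
\label{weyl}
\Bigl|\frac1L\sum_{l\le L}\bd1(\theta_l<u)-u\Bigr|\le CL^{-\kappa}\qquad(L\in\NN,\ 0\le u\le1).
\end{equation}

To see this, let $1\le h\le L^{1/4}$. Dirichlet's theorem gives coprime $a$ and $q\le L$ with $|qh\sqrt2-a|\le1/L$. Since $|qh\sqrt2-a|\ge1/(4qh)$, we have $q\ge L^{3/4}/4$. Weyl's inequality bounds $S_h:=\sum_{l\le L}e^{2\pi ih\theta_l}$ by
$$
O_{n,\eta}\bigl(L^{1+\eta}(q^{-1}+L^{-1}+qL^{-n})^{2^{1-n}}\bigr)
$$
for any $\eta>0$, uniformly in the lower-order coefficients. The Erd\H{o}s--Tur\'an inequality bounds the left side of~\eqref{weyl} by $O(L^{-1/4}+\sum_{h\le L^{1/4}}|S_h|/(hL))$. This gives~\eqref{weyl}; see~\cite{Montgomery} for both inequalities.

Let $Q$ be the set of bit arrays $y$ on $[c]\times\NN^3$ for which some $z\in Z$ satisfies
\begin{equation}
\label{means}
\Bigl|\frac1L\sum_{l\le L}y_f(i,j,l)-z_f(i,j)\Bigr|\le CL^{-\kappa}\quad\text{for all }f,i,j,L.
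\end{equation}
As a projection of an effectively closed set, $Q$ is effectively closed.

\emph{Step 2: a local predicate.} There is a deterministic Turing machine with tape $\NN^3$ that, started at the corner with $y$ on its tape, runs forever exactly when $y\in Q$. It enumerates the finite patterns excluded from $Q$ and compares each with its input.

At $p=(i,j,l,t)$, record the symbols and head state at time $t$ in the tape cells within sup-distance $1$ of $(i,j,l)$, using a wall symbol outside the tape. Encode this record by finitely many \emph{private bits}. We require that overlapping records agree, that walls appear where the flags indicate, and that the records flagged $t=1$ show the initial configuration with input given by the public bits. We also require that the central entry at time $t+1$ follows from the record at time $t$, and that no halting state appears.

Together these requirements form one predicate $\Phi$ on the public and private bits in the block $p+\{0,1\}^4$. If the flags are correct, private bits satisfying $\Phi$ at every $p$ exist exactly when the public bits with $f\le c$ and $t=1$ form a member of $Q$. They are then a measurable function of the public bits.

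\emph{Step 3: the system.} Replace each private bit by $n+1$ variables in $\Gamma$, its \emph{shares}, whose ordered product is meant to be that bit. Call the shares and the public variables \emph{inputs}. By the theorem of Maurer and Rhodes~\cite{MR}, every function from a finite power of a finite nonabelian simple group to that group can be written as a product of constants and variables. So there is a word $w_1\cdots w_K$, each letter a constant or an input in the block $p+\{0,1\}^4$, that equals $\id$ exactly when the public variables and the products of shares are bits satisfying $\Phi$. Pad it so that $K>n$.

For each $p$, take a grid with vertex set $\{0,\dots,K\}^2$ and introduce a variable for each edge, directed rightward or upward. The rules say that the $h$th bottom edge equals $w_h$, that the other boundary edges equal $\id$, and that the two directed paths around each unit square have the same product. This is a periodic system. In any solution the two boundary paths from $(0,0)$ to $(K,K)$ have the same product, so $w_1\cdots w_K=\id$ and $\Phi$ holds everywhere.

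Suppose that a random solution displays $z$. Its flags are almost surely correct, so its public layer $t=1$ lies in $Q$. By~\eqref{means}, the array of averages converges almost surely to a point of $Z$. By pairwise independence, it converges coordinatewise in probability to $z$. This proves (a).

\emph{Step 4: the random solution.} Let $z\in Z$. Set the flags correctly. For $f\le c$, let the public bit at $(i,j,l,t)$ be $\bd1(\theta_l<z_f(i,j))$, using an independent sequence $\theta$ for each $(f,i,j,t)$. Any $n$ public bits are independent, and by~\eqref{weyl} the layer $t=1$ lies in $Q$. Compute the private bits, and choose the shares of each uniformly subject to their product, independently for different bits.

In each grid, give the bottom vertex $(h,0)$ the potential $\pi_h:=w_1\cdots w_h$, so that $\pi_0=\pi_K=\id$. Give the other boundary vertices the potential $\id$, and the interior vertices independent uniform potentials. An edge from potential $\pi$ to potential $\pi'$ receives the value $\pi^{-1}\pi'$. The result is a solution displaying $z$; let $\nu_z$ be its law.

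Fix at most $n$ variables and condition on all inputs. The chosen grid edges fall into connected components, and different components have independent values. A component missing the bottom row meets only boundary potentials $\id$, so its law does not involve the inputs.

A component meeting the bottom row misses the top row, because $K>n$. Let it occupy columns $h_0,\dots,h_1$. Any boundary vertex that it meets in column $h$ has potential $\pi_h$. Multiply all its potentials on the left by $\pi_{h_0}^{-1}$. This changes neither the edge values nor the law of the interior potentials. So the law of the component depends only on the letters $w_{h_0+1},\dots,w_{h_1}$, and each of these lies below a horizontal edge of the component.

Thus the conditional law of the chosen variables is a rational-valued function of at most $n$ inputs, located at positions $p^a+\delta$. Since each private bit has $n+1$ shares, the shares among these inputs are uniform, mutually independent, and independent of the public bits. The public bits among them are independent with means $z_f(p^a+\delta)$. Averaging proves~(b).
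\end{proof}

\subsection{The intended kernels}

Fix $n$, $Z$, and the system of Lemma~\ref{lem:system}. Number its names and rules by distinct powers of $4$, starting with $4^0=1$. Let $F$ be the set of numbers used and $\bar f$ the number of the name $f$. We view a solution as an element $\omega\in\Gamma^{\NN^5}$, with $\omega(\bar f,p)=x(f,p)$ and all other entries $\id$.

The following binary relations on $\NN$ are called \emph{stored}:
\begin{itemize}
\item the successor relation $\{(i,i+1):i\in\NN\}$;
\item the diagonals of $F$, of $\{1\}$, and of $\{\bar f\}$ for each public $f$;
\item for each shape, the diagonal of the set of rules having that shape;
\item for $a\in[4]$, the set of pairs (rule, its $a$th name).
\end{itemize}
The number of stored relations depends only on $k$.

Suppose that $z=z(s,\bd X)\in Z$. We define probability spaces, called \emph{sorts}, and a symmetric function $W$ on their disjoint union. It is zero where not specified, and ``adjacent'' means $W=1$.
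\begin{itemize}
\item The \emph{index sorts} are $N$, $N_1,\dots,N_5$, and $N_R,N_R'$ for each stored $R$. Each is a copy of $\NN$ with mass $2^{-i}$ at $i$. Inside each index sort, and between $N$ and each other index sort, $i$ is adjacent to $j$ when $i=j$. Also, $i\in N_R$ is adjacent to $j\in N_R'$ when $(i,j)\in R$.
\item For $g\in\Gamma$, the sort $V_g$ is $\NN^5$ with mass $2^{-|v|}$ at $v$, where $|v|:=\sum_av_a$. The point $v$ is adjacent to $v_a\in N_a$ for each $a\in[5]$.
\item The sort $\Omega$ is $(\Gamma^{\NN^5},\nu_z)$. The point $\omega$ is adjacent to $v\in V_g$ when $\omega(v)=g$.
\item The last sort is $(\XX,\mu)$, on which $W=U$. The point $x$ is adjacent to $i\in N$ when $x\in T_i$.
\end{itemize}

List the sorts as $S_1,\dots,S_\ell$; the number $\ell$ depends only on $k$. To make them recognizable, take two copies $S_\sigma^+,S_\sigma^-$ of each, every copy having mass $\alpha$. Use $W$ between points of equal sign and $1-W$ between points of opposite sign. For each $\sigma\in[\ell]$, add an atom of mass $\sigma\alpha$ adjacent to $S_\sigma^+$ and to nothing else. Choose the rational number $\alpha$ to make the total mass $1$.

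We call the result the \emph{intended kernel} for $(s,\bd X)$. It is binary if $U$ is. Its degree function $\deg(x):=\int\phi(x,y)\,dy$ equals
\begin{equation}
\label{degrees}
(\ell+\sigma)\alpha\ \text{ on }S_\sigma^+,\qquad\ell\alpha\ \text{ on }S_\sigma^-,\qquad\alpha\ \text{ on the added atoms}.
\end{equation}

\subsection{Their distributions}

Sample $n$ points from an intended kernel. Condition on the piece containing each point, and on the list $\bd i$ of integer coordinates of the points in copies of the index sorts and the $V_g$. What remains random is a sample of $\bd X$, in which only marks with indices in $\bd i$ matter, and, independently for each point in a copy of $\Omega$, the values of at most $n$ variables.

By Lemma~\ref{lem:system}(b), the conditional probability of a given graph is therefore a rational linear combination of products. Each product consists of one probability for an $n$-sample of $\bd X$ and at most $n^2$ numbers $z_f(p+\delta)$. Only finitely many such expressions occur, apart from the indices substituted into them. Every $z_f(p+\delta)$ is $0$, $1$, some $s_a$, or the probability of an event for a $4$-sample. A product of sample probabilities is the probability of an event for a larger sample. So the conditional probability is a polynomial in $s$ of degree at most $n^2$, and each coefficient has the form
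$$
\EE h_{\bd i}\bigl(\text{$(n+4n^2)$-sample of }\bd X\bigr).
$$
Here the $h_{\bd i}$ are uniformly bounded, and each depends on finitely many marks. The series $\sum_{\bd i}2^{-|\bd i|}h_{\bd i}$ converges uniformly. Removing the conditioning thus gives a polynomial in $s$ whose coefficient vector is a statistic. This formula makes sense for all $(s,\bd X)$, and we take it as the definition of $P(s,\bd X)$. When $z(s,\bd X)\in Z$, the intended kernel represents it.

Suppose that $\bd X$ is rational elementary of level $q$. Then $\EE h_{\bd i}$ is rational, and depends only on which of the finitely many equations
$$
i_a=i_{a'}+e\quad(|e|\le1),\qquad i_a=e\quad(e\le\max(q,\max F))
$$
hold. The sum of $2^{-|\bd i|}$ over the solutions of any subsystem is rational, as it factors into rational constants and geometric series. By inclusion--exclusion, the coefficients of $P(s,\bd X)$ are rational.

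\subsection{Arbitrary representations}

By an \emph{identity} we mean an equation $\sum_Hc_H(s)\,t(H,\phi)=0$ that holds for all intended kernels, where the $c_H$ are polynomials and the $H$ are simple graphs with at most $n$ vertices.

\begin{lemma}
\label{lem:identity}
Every representation of any $P(s,\bd X)$ satisfies every identity.
\end{lemma}

\begin{proof}
Write $t(H,\phi)=\Lambda_H(\bd G(n,\phi))$ with $\Lambda_H$ linear. For fixed $\bd X$, the polynomial $\sum_Hc_H(s)\Lambda_H(P(s,\bd X))$ vanishes on the part of the cube where $s_1\ge\frac12$, because an intended kernel exists there. So it vanishes everywhere.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:engine}]
Let $\phi$ represent $P(s,\bd X)$. We use finitely many identities. Their coefficients may depend on $n$ and $Z$, but \emph{the orders of their graphs are bounded in terms of $k$ alone}, and we let $n_1(k)\ge2$ be such a bound. Null sets are ignored throughout.

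\emph{Step 1: sorts.} Let $\Delta$ be the set of the $\ell+2$ values in~\eqref{degrees}. The identity $\int\prod_{u\in\Delta}(\deg(x)-u)^2\,dx=0$ shows that $\deg$ takes values in $\Delta$. Define the sort $S_\sigma$ of $\phi$ as the set where $\deg=(\ell+\sigma)\alpha$. By interpolation, its indicator is a polynomial of degree at most $\ell+1$ in $\deg$. Another identity then shows that it has measure $\alpha$.

Consequently, identities may involve densities in which each vertex ranges over a prescribed sort, with normalized measure. This multiplies the number of vertices by at most $\ell+2$. Each pointwise equation below becomes an identity on integrating it, if its expression is nonnegative, or else on integrating its square. In the latter case no edge joins two free variables, so only simple graphs arise.

\emph{Step 2: classes.} For $x,x'$ in an index sort $S$ and $y$ in any sort, we have
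\begin{equation}
\label{transitive}
\phi(x,x')\,\phi(x,y)\,(1-\phi(x',y))=0.
\end{equation}
Let $C_x:=\{x'\in S:\phi(x,x')>0\}$. Taking $y\in S$, and fixing first $x$ and then $x'$, we find that for almost every $x$ the kernel is $1$ on $C_x^2$ and $0$ on $C_x\times(S\setminus C_x)$. Two sets with these properties are equal or disjoint. So $S$ contains countably many disjoint \emph{classes} of positive measure, and $\phi$ on $S^2$ is the indicator of lying in the same class. Put $w(x):=\int_S\phi(x,y)\,dy$. This is the measure of the class of $x$, or $0$ if there is none.

For general $y$, \eqref{transitive} shows that $\phi(\cdot,y)$ is constantly $0$ or constantly $1$ on each class. In particular, $\phi$ is constantly $0$ or $1$ between any two classes.

\emph{Step 3: their measures.} Let $(S,S')$ be $N$ and another index sort, in either order, with $\lambda=1$. Alternatively, let it be $(N_R,N_R')$ for the successor relation, with $\lambda=\frac12$. For $x\in S$ and $y\in S'$ we have
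\begin{equation}
\label{halving}
\int_{S'}\phi(x,y')\,dy'=\lambda w(x),\qquad\phi(x,y)\,(w(y)-\lambda w(x))^2=0.
\end{equation}
Hence all index sorts have the same set of class measures, and this set is closed under halving. It contains $\frac12$: for $R=\{(1,1)\}$, we have $\int\phi=\frac14$ and $\phi(x,y)(w(x)-\frac12)^2=0$ on $N_R\times N_R'$.

Since $\sum_i2^{-i}=1$, each index sort consists of exactly one class of each measure $2^{-i}$. Call it class $i$. By~\eqref{halving}, the equality relations between $N$ and the other index sorts, and the successor relation, are as intended. For each stored $R$, let $\widetilde R(i,j)\in\{0,1\}$ be the value of $\phi$ between class $i$ of $N_R$ and class $j$ of $N_R'$.

Let $\bd X(\phi)$ be the restriction of $\phi$ to the last sort, with $T_i$ the set of points adjacent to class $i$ of $N$. For an intended kernel this recovers $\bd X$, which proves (c). Put $\tilde z:=z(s,\bd X(\phi))$.

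\emph{Step 4: variables.} For $v\in\NN^5$, let $V_g(v)$ be the set of points of $V_g$ adjacent to class $v_a$ of $N_a$ for all $a$. For $y_a\in N_a$, $u,u'\in V_g$, and $\omega\in\Omega$, we have
\begin{gather*}
\int_{V_g}\prod_{a=1}^5\phi(u,y_a)\,du=\prod_{a=1}^5w(y_a),\\
\phi(\omega,u)\,(1-\phi(\omega,u'))\prod_{a=1}^5\phi(u,y_a)\phi(u',y_a)=0.
\end{gather*}
So $V_g(v)$ has measure $2^{-|v|}$, and $\phi(\omega,\cdot)$ has a constant value $\chi_g(\omega,v)\in\{0,1\}$ on it.

\emph{Step 5: transferring equations.} Represent an integer variable $i$ by a free vertex $x_i$ in class $i$ of $N$, using separate vertices for separate variables. Then $2^{-i}=w(x_i)$, and
\begin{align*}
2^{-i}\bd1(i=j)&=\int_N\phi(x_i,y)\phi(y,x_j),\\
2^{-i-j}\widetilde R(i,j)&=\int_{N_R\times N_R'}\phi(x_i,y)\phi(y,y')\phi(y',x_j),\\
4^{-|v|}\chi_g(\omega,v)&=\int_{V_g\times N_1\times\dots\times N_5}\phi(\omega,u)\prod_{a=1}^5\phi(u,y_a)\phi(y_a,x_{v_a}).
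\end{align*}
Likewise, $\tilde z_1,\tilde z_2,\tilde z_3$ are given by their defining integrals, with $\phi(\cdot,x_i)$ as the indicator of $T_i$. No edge in these formulas joins two free vertices.

Now consider a polynomial equation in these quantities, in integrals over $\omega$ of their products, and in $s$. Suppose that it holds in the intended kernels for all values of its integer variables. Clearing denominators, squaring, and integrating turns it into an identity, whose order is bounded in terms of $\ell$ and the size of the equation. Since all classes have positive measure, the equation then holds in $\phi$ for all values of its integer variables. We use this only for equations of bounded size.

\emph{Step 6: the stored relations.} Let $R$ be a finite stored relation. Integrating $\phi(x,y)w(x)w(y)^3$ over $N_R\times N_R'$ gives the identity
\begin{equation}
\label{digits}
\sum_{i,j}\widetilde R(i,j)\,4^{-(i+2j)}=\sum_{(i,j)\in R}4^{-(i+2j)}.
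\end{equation}
A sum of distinct powers of $\frac14$ determines its terms. If $R_0$ is the diagonal of $F$, Step~5 gives $\widetilde R_0(i,j)\bd1(i\ne j)=0$, so~\eqref{digits} yields $\widetilde R_0=R_0$. For any other finite stored $R$, Step~5 gives
$$
\widetilde R(i,j)\bigl(1-\widetilde R_0(i,i)\widetilde R_0(j,j)\bigr)=0.
$$
So $\widetilde R$ is supported on $F^2$. The map $(i,j)\mapsto i+2j$ is injective on pairs of powers of $4$, and therefore $\widetilde R=R$.

\emph{Step 7: the solution.} Step~5 gives $\sum_g\chi_g(\omega,v)=1$. Thus a random $\omega\in\Omega$ defines a random assignment to the variables. It satisfies all the rules. For example, let $R$ be the diagonal of the rules of the third form and $R_a$ the relation giving their $a$th names. Whenever $g_1g_2\ne g_3g_4$, we transfer the equation
$$
R(j,j)\prod_{a=1}^4R_a(j,j_a)\,\chi_{g_a}(\omega,(j_a,p))=0.
$$
The rule number $j$ is a variable here, so this one equation covers every rule of that shape. The other shapes are treated in the same way, with the successor relation expressing $p+\delta$.

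Finally, for each public $f$ we transfer
\begin{gather}
\int_\Omega\chi_\gamma(\omega,(\bar f,p))\,d\omega=\tilde z_f(p),\label{first}\\
\bd1(p\ne p')\Bigl(\int_\Omega\chi_\gamma(\omega,(\bar f,p))\,\chi_\gamma(\omega,(\bar f,p'))\,d\omega-\tilde z_f(p)\tilde z_f(p')\Bigr)=0.\notag
\end{gather}
The constant $\bar f$ and the flags are expressed through the stored diagonals of $\{\bar f\}$ and $\{1\}$. So the random solution displays $\tilde z$, and Lemma~\ref{lem:system}(a) gives $\tilde z\in Z$. This proves (b).

Of (a), only injectivity remains. Take $f=3+a$ and $p=(1,1,1,1)$ in~\eqref{first}, and integrate the free vertices against the stored diagonals just mentioned. In the intended kernels this expresses $s_a$ as a fixed linear combination of densities of bounded order. As in Lemma~\ref{lem:identity}, the corresponding linear function of $P(s,\bd X)$ equals $s_a$ for all $s$.
\end{proof}

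\section{Open problems}
\label{sect:open}

The constant $n_0$ can be extracted from the proof, but it is large and we have not tried to optimize it. For $n\le3$ the set $\Vn=\En$ is compact~\cite{BFJS}. For $4\le n<n_0$, Theorem~\ref{thm:interior} applies but the boundary remains unclassified.

\begin{open}
What is the least $n$ for which $\Vn$ is not Borel? In particular, do the VRGs on four vertices have an explicit description within $\mathcal E_4$?
\end{open}

Corollary~\ref{cor:limits} controls the core of a representation. It does not determine the rest of the kernel, since different random solutions can have the same marginals on $n$ variables.

\begin{open}
Is there an $n$ such that every nonempty compact metric space is homeomorphic to the set of all graph limits representing some VERG on $n$ vertices?
\end{open}

\end{document}
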